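\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\def\Q{{\mathbb Q}}
\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\P{{\mathbb P}}
\def\QQ{\overline{\mathbb Q}}
\def\XX{\overline{X}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\ord}{ord}

\title[Arithmetic degrees on semi-abelian varieties]
{Arithmetic and dynamical degrees on semi-abelian varieties via the spectral radius formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Matsuzawa and Sano which establishes
the Kawaguchi-Silverman conjecture on semi-abelian varieties and lists the arithmetic degrees that occur.
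Both kinds of degrees are computed by one lemma on normed vector spaces.
The cases of tori and abelian varieties are not assumed.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Let $f\colon X\longrightarrow X$ be a self-morphism of a smooth quasi-projective variety over $\QQ$,
and let $h_H$ be the height attached to an ample divisor $H$ on a smooth compactification of $X$.
Following Silverman \cite{sil}, one measures the growth of heights along the orbit of $x\in X(\QQ)$
by the {\it arithmetic degree}
\[
\alpha_f(x)=\lim_{n\to\infty}\max\{1,h_H(f^n(x))\}^{1/n}.
\]
We write $A(f)$ for the set of its values.
For dominant $f$, the Kawaguchi-Silverman conjecture \cite[Conjecture 6]{ks3} predicts that the limit exists,
and that it is the first dynamical degree $\delta_f$ whenever the orbit is Zariski dense.
See \cite{survey} for a survey.

The conjecture was proved for group endomorphisms of tori by Silverman \cite{sil},
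and for abelian varieties by Kawaguchi and Silverman \cite{ks1,sil2}.
Building on these cases, Matsuzawa and Sano obtained the following theorem.
The purpose of this paper is to prove it directly.

\begin{thm}[{\cite[Theorem 1.1]{ms}}]\label{main}
Let $f$ be any self-morphism of a semi-abelian variety $X$ over $\QQ$.
Write $f=T_a\circ g$, with $T_a$ a translation and $g$ a group endomorphism.
\begin{enumerate}
\item[\rm (1)] The limit $\alpha_f(x)$ exists for all $x\in X(\QQ)$, and $A(f)=A(g)$.
\item[\rm (2)] If $f$ is surjective and the $f$-orbit of $x$ is Zariski dense, then $\alpha_f(x)=\delta_f$.
\item[\rm (3)] Factor the monic minimal polynomial of $g$ in $\End(X)\otimes_{\Z}\Q$ as
\[
F=t^{e_0}F_1^{e_1}\cdots F_r^{e_r}\qquad(e_0\geq0,\ e_1,\dots,e_r>0),
\]
where $t,F_1,\dots,F_r\in\Q[t]$ are distinct, monic and irreducible.
For $1\leq i\leq r$, let $X_i$ be the image of $(F/F_i^{e_i})(g)\colon X\longrightarrow X$ and put
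\[
A_i=\begin{cases}
\{\rho(F_i)\}&\text{if $X_i$ is a torus,}\\
\{\rho(F_i)^2\}&\text{if $X_i$ is an abelian variety,}\\
\{\rho(F_i),\rho(F_i)^2\}&\text{otherwise,}
\end{cases}
\]
where $\rho$ is the largest absolute value of a root. Then
\[
A(g)=\{1\}\cup A_1\cup\dots\cup A_r.
\]
\end{enumerate}
\end{thm}

We deduce this from two parallel formulas.
Let $\pi\colon X\longrightarrow B$ be the quotient of $X$ by its maximal torus $T$.
Let $g_B$ be the endomorphism of the abelian variety $B$ induced by $g$, and $F_B$ its minimal polynomial.

\begin{thm}\label{arith}
For $x\in X(\QQ)$, put $y=f(x)-x$.
Let $P_y$ and $P_{\pi(y)}$ be the minimal polynomials of the vectors
$y\in X(\QQ)\otimes_{\Z}\Q$ and $\pi(y)\in B(\QQ)\otimes_{\Z}\Q$ with respect to $g$ and $g_B$.
Then $\alpha_f(x)$ exists and
\[
\alpha_f(x)=\max\{1,\ \rho(P_y),\ \rho(P_{\pi(y)})^2\}.
\]
\end{thm}

\begin{thm}[{cf.\ \cite[Theorem 1.6]{ms}}]\label{dyn}
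Let $f=T_a\circ g$ be a surjective self-morphism of a semi-abelian variety
over an algebraically closed field of characteristic zero. Then
\[
\delta_f=\max\{1,\ \rho(F),\ \rho(F_B)^2\}.
\]
\end{thm}

The two formulas hold for the same reason.
The height on $X(\QQ)$ and the degree on $\End(X)$ both have the shape ``a seminorm plus the square of a seminorm''.
An orbit spans a finite dimensional vector space, and there Gelfand's spectral radius formula gives its rate of growth.

\begin{rmk}
The proof in \cite{ms}, which is the only earlier one we know, depends on three substantial theorems:
the description of the zero locus of a nef canonical height on an abelian variety \cite{ks1},
the case of monomial maps \cite{sil},
and the general upper bound for arithmetic degrees by $\delta_f$ \cite{ma}.
It also needs the invariance of arithmetic degrees under finite maps,
and separate computations of $\delta_f$ for tori, abelian varieties and their extensions.
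(The later computation of all the dynamical degrees in \cite[\S2.2]{gy} has the same three steps,
the last by the relative dynamical degree formula.)
None of this is used below. Our inputs are the standard facts listed in \S\ref{sec:prelim},
together with Gelfand's formula and Dirichlet's approximation theorem.
\end{rmk}

\begin{rmk}
The individual ingredients have a history.
The splitting of the height into a linear and a quadratic part, and the triangle inequality for the former,
are known; see \cite{ber}, \cite[\S2]{vo}, \cite{cl} and \cite[\S3]{ku}. We reprove what we need.
The passage from a lattice to a real vector space in Lemma \ref{growth} is a variant of Cassels' argument
for the definiteness of the N\'eron-Tate height (cf.\ \cite[\S B.5]{hs}).
For tori, the comparison of the degree with a matrix norm goes back to Hasselblatt and Propp \cite[\S6]{hp}.
The primary decomposition in our last step is the linear algebra counterpart
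of the splitting up to isogeny in \cite{sil2} and \cite[\S3]{ms}.
Our contribution is the observation that these suffice for the whole theorem.
\end{rmk}

In \S\ref{sec:prelim}, we collect definitions and background.
In \S\ref{sec:growth}, we compute the growth of a seminorm along an orbit.
In \S\ref{sec:boundary}, we prove a triangle inequality for the boundary divisor of $X$.
Theorem \ref{dyn} is proved in \S\ref{subsec:dyn}, and Theorems \ref{arith} and \ref{main} in \S\ref{subsec:arith}.

\section{Notation and Preliminaries}\label{sec:prelim}

\subsection{Notation}

We work over an algebraically closed field $k$ of characteristic zero, and $k=\QQ$ whenever heights appear.

\begin{itemize}
\item[$\Gamma_{\Q}$] For an abelian group $\Gamma$, this is $\Gamma\otimes_{\Z}\Q$.
\item[$P_v$] Let $g$ be an endomorphism of $\Gamma$ killed by a non-zero polynomial in $\Z[t]$.
For $v$ in $\Gamma$ or $\Gamma_{\Q}$, we let $P_v$ be the monic generator of the ideal
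$\{Q\in\Q[t]\mid Q(g)v=0\text{ in }\Gamma_{\Q}\}$.
\item[$\rho(P)$] The largest absolute value of a complex root of $P$, with $\rho(1)=0$.
\item[$\asymp$] We write $u\asymp u'$ if $C^{-1}u\leq u'\leq Cu$ for a constant $C>0$.
\end{itemize}

\subsection{Dynamical degrees}

A rational map $\varphi$ from a normal projective variety to a smooth projective variety
is a morphism outside a closed subset of codimension at least two.
Pulling back there and taking the closure defines $\varphi^*D$ for a divisor class $D$,
and also for an actual divisor $D$ whose support does not contain the image of $\varphi$.

For a dominant self-map $f$ of a variety of dimension $d>0$, take a smooth projective model and an ample divisor $H$ on it. Then
\[
\delta_f=\lim_{n\to\infty}((f^n)^*H\cdot H^{d-1})^{1/n},
\]
whatever the choices \cite{ds,dang}. For $d=0$ we set $\delta_f=1$.

\subsection{Heights and arithmetic degrees}

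The definition of $\alpha_f(x)$ likewise allows any compactification and any $H$ (cf.\ \cite[Theorem 3.4]{mss}).
Indeed, one projective embedding of $X$ is given by homogeneous polynomials in the coordinates of another,
on each member of a finite open cover. So $\max\{1,h_H\}$ is well defined on $X(\QQ)$ up to $\asymp$.

We use the following facts on heights of Cartier divisors on projective varieties \cite[Chapters 2 and 9]{bg}.
\begin{enumerate}
\item[(H1)] Up to $O(1)$, $h_D$ is additive in $D$ and compatible with pull-back by morphisms.
\item[(H2)] If $D$ is effective, then $h_D$ is bounded below off the support of $D$.
\item[(H3)] If $D$ is ample, then only finitely many points over a given number field have $h_D$ below a given bound.
\item[(H4)] If $L$ is a symmetric ample divisor on an abelian variety, then $h_L=\hat h_L+O(1)$
for a non-negative quadratic form $\hat h_L$.
\end{enumerate}
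A projective variety of positive dimension has a finite surjection onto a projective space, so its ample heights are unbounded.
By (H4), every non-zero abelian variety over $\QQ$ therefore has a non-torsion point. So does every non-zero torus.

\subsection{Semi-abelian varieties}

All our statements are trivial for $X=0$. We fix a semi-abelian variety $X$ of dimension $d>0$, with its exact sequence
\[
0\longrightarrow T=\mathbb G_m^s\longrightarrow X\overset{\pi}{\longrightarrow}B\longrightarrow0.
\]
The group $X(k)$ is divisible, and every self-morphism of $X$ is a group endomorphism followed by a translation \cite[\S5.4]{br}.
Since $\Hom(T,B)=0=\Hom(B,T)$, the ring $\End(X)$ embeds in $\End(T)\times\End(B)$, and so is free of finite rank over $\Z$.
Hence $F$ exists, and $F$ and its monic factors lie in $\Z[t]$.

The $T$-torsor $\pi$ is Zariski locally trivial.
Let $\XX=X\times^T(\P^1)^s$ be the associated bundle over $B$, whose projection we still call $\pi$,
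and let $D=\XX\setminus X$ be the reduced boundary (cf.\ \cite[\S2]{vo}).
A section $\sigma\colon U\longrightarrow X$ over an open set $U\subset B$ gives a chart $U\times(\P^1)^s$ of $\XX$.
In it, $\sigma(b)+z$ has coordinates $(b,z_1,\dots,z_s)$ for $z\in T$, and
\begin{equation}\label{chart}
D=\sum_{j=1}^s\bigl(\{z_j=0\}+\{z_j=\infty\}\bigr).
\end{equation}
Thus $\XX$ is smooth and $D$ is $\pi$-ample.
We fix a symmetric ample divisor $L$ on $B$ so large that
\[
H=D+\pi^*L
\]
is ample, and compute all degrees with $(\XX,H)$.

\section{Growth lemma}\label{sec:growth}

\begin{defn}
A {\it seminorm} on an abelian group $\Gamma$ is a function $p\colon\Gamma\longrightarrow\R_{\geq0}$
with $p(v+w)\leq p(v)+p(w)$ and $p(nv)=|n|p(v)$ for all $v,w\in\Gamma$ and $n\in\Z$.
It is {\it discrete} if, for each finitely generated subgroup,
$p$ has a positive lower bound on the non-torsion elements of that subgroup.
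\end{defn}

A seminorm extends to $\Gamma_{\Q}$ by homogeneity.
By the Cauchy-Schwarz inequality, the square root of a non-negative quadratic form is a seminorm.

\begin{lem}\label{growth}
Let $p$ be a discrete seminorm on $\Gamma$, and $g$ an endomorphism of $\Gamma$ killed by a non-zero polynomial in $\Z[t]$.
\begin{enumerate}
\item[\rm (1)] For $v\in\Gamma$, we have $\lim_{n\to\infty}p(g^nv)^{1/n}=\rho(P_v)$.
\item[\rm (2)] Let $a,x\in\Gamma$, $f=T_a\circ g$ and $y=f(x)-x$. Then
\[
\lim_{n\to\infty}\bigl(1+p(f^n(x))\bigr)^{1/n}=\max\{1,\rho(P_y)\}.
\]
\end{enumerate}
\end{lem}

\begin{proof}
(1) If $v$ is torsion, both sides are $0$. So let $m=\deg P_v>0$.
Identify $\R[t]/(P_v)$ with $\R^m$ by the basis $1,t,\dots,t^{m-1}$, and let $|\cdot|$ be the maximum norm.
For $c\in\Q[t]/(P_v)=\Q^m$, put $N(c)=p(c(g)v)$.
The triangle inequality gives $N(c)\leq C|c|$ for some $C>0$, so $N$ extends by continuity to a seminorm on $\R^m$.
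If $0\neq c\in\Z^m$, then $c(g)v$ is a non-torsion element of the group generated by $v,\dots,g^{m-1}v$.
Hence $N\geq\varepsilon$ on $\Z^m\setminus\{0\}$ for some $\varepsilon>0$.

We claim that $N$ is a norm. Suppose that $N(w)=0$ and $|w|=1$.
Dirichlet's approximation theorem gives an integer $n\geq1$ and $c\in\Z^m$ with $|c-nw|<\min\{1,\varepsilon/C\}$.
Then $c\neq0$ and $N(c)\leq N(c-nw)+nN(w)<\varepsilon$, a contradiction.

All norms on $\R^m$ are equivalent, so $N(c)$ is comparable to the operator norm of multiplication by $c$ on $\R[t]/(P_v)$.
Therefore
\[
p(g^nv)=N(t^n)\asymp\|M^n\|,
\]
where $M$ is multiplication by $t$.
The eigenvalues of $M$ are the roots of $P_v$, and Gelfand's formula gives $\|M^n\|^{1/n}\to\rho(P_v)$.

(2) On $\Gamma\oplus\Z$, consider the discrete seminorm $(v,j)\mapsto p(v)+|j|$ and the endomorphism $\tilde g(v,j)=(gv+ja,j)$.
If $Q$ kills $g$, then $(t-1)Q$ kills $\tilde g$. We have
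\[
\tilde g^n(x,1)=(f^n(x),1),\qquad(\tilde g-1)(x,1)=(y,0).
\]
The last coordinate shows that a polynomial killing $(x,1)$ is divisible by $t-1$.
So $P_{(x,1)}=(t-1)P_y$, and (1) applies.
\end{proof}

\section{Boundary lemma}\label{sec:boundary}

\begin{lem}\label{boundary}
Let $Y$ be a normal projective variety and $\varphi,\psi\colon Y\dashrightarrow X\subset\XX$ rational maps.
For $n\in\Z$ and $c\in X(k)$, we have the following relations between divisors on $Y$:
\[
(\varphi+\psi)^*D\leq\varphi^*D+\psi^*D,\quad
(n\varphi)^*D=|n|\,\varphi^*D,\quad
(\varphi+c)^*D=\varphi^*D.
\]
\end{lem}

\begin{proof}
Fix a prime divisor $E\subset Y$. Let $R\subset K=k(Y)$ be its discrete valuation ring, and regard $\varphi$ as a point of $X(K)$.
As $B$ is proper, $\pi\varphi\in B(R)$.
Take a section $\sigma$ of $X\longrightarrow B$ near the image of the closed point of $\operatorname{Spec}R$. Then
\[
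\varphi=u+\tau,\qquad u=\sigma\pi\varphi\in X(R),\quad\tau=(\tau_1,\dots,\tau_s)\in T(K).
\]
A decomposition of $\varphi$ in $X(R)+T(K)$ is unique up to $X(R)\cap T(K)=T(R)=(R^\times)^s$. Hence
\[
\nu\colon X(K)\longrightarrow\Z^s,\qquad\nu(\varphi)=(\ord_E\tau_1,\dots,\ord_E\tau_s)
\]
is a well-defined group homomorphism, and it vanishes on $X(k)\subset X(R)$.

In the chart given by $\sigma$, the point $\varphi$ is $(\pi\varphi,\tau_1,\dots,\tau_s)$.
By \eqref{chart}, the multiplicity of $E$ in $\varphi^*D$ is $\sum_j|\ord_E\tau_j|$, the $\ell^1$-norm of $\nu(\varphi)$.
All three relations follow.
\end{proof}

\section{Arithmetic and dynamical degrees on semi-abelian varieties}

\subsection{Dynamical degrees}\label{subsec:dyn}

Here we apply Lemma \ref{growth} to groups of homomorphisms.

\begin{proof}[Proof of Theorem \ref{dyn}]
For morphisms $\varphi\colon X\longrightarrow X$ and $\psi\colon X\longrightarrow B$, viewed as rational maps on $\XX$,
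define non-negative integers
\begin{gather*}
\ell(\varphi)=(\varphi^*D\cdot H^{d-1}),\qquad q(\psi)=(\psi^*L\cdot H^{d-1}),\\
\deg_H(\varphi)=(\varphi^*H\cdot H^{d-1})=\ell(\varphi)+q(\pi\varphi).
\end{gather*}
By Lemma \ref{boundary}, $\ell$ is a seminorm on $\End(X)$.
Each $\psi\in\Hom(X,B)$ factors through $\pi$, so it extends to a morphism on $\XX$.
Since $L$ is symmetric, the theorem of the cube gives
\[
(\psi+\psi')^*L+(\psi-\psi')^*L\sim2\psi^*L+2\psi'^*L.
\]
Thus $q$ is a quadratic form on $\Hom(X,B)$, and we obtain seminorms
\[
p_B=\sqrt q\ \text{ on }\Hom(X,B),\qquad
p_X(\varphi)=\ell(\varphi)+p_B(\pi\varphi)\ \text{ on }\End(X).
\]
A non-constant rational map pulls a very ample class back to the class of a non-zero effective divisor.
So $q(\psi)\geq1$ and $\deg_H(\varphi)\geq1$ for non-zero homomorphisms $\psi$ and $\varphi$.
Hence $p_B$ and $p_X$ are at least $1$ on non-zero elements, and in particular are discrete.

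The maps $f^n$ and $g^n$ differ by a constant.
Adding a constant changes neither $\ell$, by Lemma \ref{boundary},
nor $q$, because the translates of $L$ are numerically equivalent to $L$.
As $\sqrt q\leq q$, we get
\[
\deg_H(f^n)=\deg_H(g^n)\asymp p_X(g^n)+p_B(g_B^n\pi)^2.
\]
Let $g$ and $g_B$ act on $\End(X)$ and $\Hom(X,B)$ by composition on the left.
Then $P_{\id}=F$, and $P_\pi=F_B$ because $\pi$ is surjective.
Lemma \ref{growth}(1) gives $\delta_f=\max\{\rho(F),\rho(F_B)^2\}$.
This is at least $1$, since $g^n\neq0$ for all $n$.
\end{proof}

\subsection{Arithmetic degrees and the Kawaguchi-Silverman conjecture}\label{subsec:arith}

Now $k=\QQ$, and we apply Lemma \ref{growth} to groups of points.

\begin{proof}[Proof of Theorem \ref{arith}]
Fix $n\in\Z$. Embed $X\times X$ in $\XX^4$ by $(v,w)\mapsto(v,w,v+w,nv)$, and let $Y$ be the normalization of the closure.
The four projections $Y\longrightarrow\XX$ pull $D$ back to Cartier divisors which miss the open subset $X\times X$.
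So Lemma \ref{boundary}, (H1) and (H2) give
\[
h_D(v+w)\leq h_D(v)+h_D(w)+O(1),\qquad h_D(nv)=|n|h_D(v)+O_n(1)
\]
for $v,w\in X(\QQ)$. Also $h_D$ is bounded below on $X(\QQ)$.
By the case $n=2$ and Tate's telescoping sum, the limit
\[
\hat h_D(v)=\lim_{m\to\infty}2^{-m}h_D(2^mv)
\]
exists and equals $h_D(v)+O(1)$.
The error terms above disappear in the limit, so $\hat h_D$ is a seminorm on $X(\QQ)$.
With (H4), we obtain seminorms
\[
\hat p_B=\hat h_L^{1/2}\ \text{ on }B(\QQ),\qquad
\hat p_X=\hat h_D+\hat p_B\circ\pi\ \text{ on }X(\QQ).
\]
Since $h_H=\hat h_D+\hat h_L\circ\pi+O(1)$, we have
\begin{equation}\label{compare}
\max\{1,h_H\}\asymp(1+\hat p_X)+(1+\hat p_B\circ\pi)^2\qquad\text{on }X(\QQ).
\end{equation}

The points of a finitely generated subgroup of $X(\QQ)$ are defined over one number field.
By \eqref{compare} and (H3), only finitely many of them have $\hat p_X\leq1$.
If $\hat p_X(v)=0$ for one of them, then this finite set contains every multiple of $v$, so $v$ is torsion.
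Hence $\hat p_X$ is discrete. The same argument on $B$ shows that $\hat p_B$ is discrete.

Finally, $\pi\circ f=f_B\circ\pi$ for $f_B=T_{\pi(a)}\circ g_B$, and $f_B(\pi(x))-\pi(x)=\pi(y)$.
Evaluate \eqref{compare} at $f^n(x)$, and apply Lemma \ref{growth}(2) to $(f,x)$ and to $(f_B,\pi(x))$.
The $n$-th roots of the two summands tend to $\max\{1,\rho(P_y)\}$ and $\max\{1,\rho(P_{\pi(y)})\}^2$,
which proves the formula.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The existence of $\alpha_f(x)$ is part of Theorem \ref{arith}.

(2) Suppose that the orbit of $x$ is dense, and put $y=f(x)-x$.
Some non-zero integer multiple $Q\in\Z[t]$ of $P_y$ satisfies $Q(g)y=0$ in $X(\QQ)$. Since
\[
f^{n+1}(x)-f^n(x)=g^ny,
\]
the homomorphism $Q(g)$ is constant on the orbit, and hence zero.
Thus $F$ divides $P_y$, and so $P_y=F$.
The $f_B$-orbit of $\pi(x)$ is dense in $B$, so in the same way $P_{\pi(y)}=F_B$.
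Theorems \ref{arith} and \ref{dyn} now give $\alpha_f(x)=\delta_f$.

(1) and (3). It suffices to prove that $A(f)=\{1\}\cup A_1\cup\dots\cup A_r$ for every $a$.
On $V=X(\QQ)_{\Q}$, define
\[
\mu(v)=\max\{1,\rho(P_v),\rho(P_{\pi(v)})^2\}.
\]
The map $X(\QQ)\longrightarrow V$ is onto by divisibility, so Theorem \ref{arith} says that
$A(f)=\mu\bigl(a+(g-1)V\bigr)$.

Put $F_0=t$ and take the primary decomposition
\[
V=V_0\oplus\dots\oplus V_r,\qquad V_i=\ker F_i(g)^{e_i}=(F/F_i^{e_i})(g)V.
\]
If $v=\sum v_i$ accordingly, then $P_{v_i}$ and $P_{\pi(v_i)}$ are powers of $F_i$,
and their products over $i$ are $P_v$ and $P_{\pi(v)}$.
Hence $\mu(v)=\max_i\mu(v_i)$.
If $F_i=t-1$, then $\mu=1$ on $V_i$. On every other $V_i$, the map $g-1$ is bijective.
Therefore
\[
A(f)=\mu(V)=\mu(V_0)\cup\dots\cup\mu(V_r).
\]

Clearly $\mu(V_0)=\{1\}$. Let $i\geq1$.
Then $\rho(F_i)\geq1$, because $F_i(0)$ is a non-zero integer. So for $v\in V_i$,
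\[
\mu(v)=\begin{cases}
1&\text{if $v=0$,}\\
\rho(F_i)&\text{if $v\neq0$ and $\pi(v)=0$,}\\
\rho(F_i)^2&\text{if $\pi(v)\neq0$.}
\end{cases}
\]
Now $V_i$ is the image of $X_i(\QQ)$ in $V$.
The second case thus occurs if and only if $X_i\cap T$ has a non-torsion point.
This means that $\dim(X_i\cap T)>0$, that is, $X_i$ is not an abelian variety.
The third case occurs if and only if the abelian variety $\pi(X_i)$ has a non-torsion point.
This means that $\pi(X_i)\neq0$, that is, $X_i$ is not a torus.
Since $X_i\neq0$ by the minimality of $F$, we conclude that $\mu(V_i)=\{1\}\cup A_i$.
\end{proof}

\begin{rmk}
The other two main results of \cite{ms} follow as well.

Let $F_T$ be the minimal polynomial of $g|_T$.
Both $F_T$ and $F_B$ divide $F$, and $F$ divides $F_TF_B$.
For surjective $f$, Theorem \ref{dyn} applied to $X$, $T$ and $B$ therefore gives
$\delta_f=\delta_g=\max\{\delta_{g|_T},\delta_{g_B}\}$ and the values of the last two degrees.
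This is \cite[Theorem 1.6]{ms}.

Suppose moreover that $F$ has no cyclotomic factor.
Then $g-1$ is surjective, so $f$ has a fixed point $b$, and $f(x)-x=(g-1)(x-b)$.
We have $e_0=0$ by surjectivity, and $\rho(F_i)>1$ for $i\geq1$ by Kronecker's theorem.
As $g-1$ is bijective on $V$, Theorem \ref{arith} shows that $\alpha_f(x)=1$ only if $x-b$ is torsion.
In turn, if $x-b$ is torsion then the orbit of $x$ is finite, and a finite orbit has $\alpha_f(x)=1$.
This is \cite[Theorem 1.3]{ms}.
\end{rmk}

\end{document}
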